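\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sch}{{\mathsf S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
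\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}

\title[Darboux atlases for isomonodromic deformations]{Algebraic Darboux atlases for isomonodromic deformations on moduli spaces of parabolic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli space of stable parabolic connections over a family of pointed curves has a finite Zariski open covering by algebraic Darboux charts. In each chart the isomonodromic deformation is a Hamiltonian system whose Hamiltonians have degree at most two in the momenta. The genus, the rank and the exponents are arbitrary. In genus zero the charts can be taken to be affine spaces. A single chart never suffices in positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $g\ge0$, $n\ge1$ and $r\ge1$ with $2g-2+n>0$, and complex numbers $\bnu=(\nu^{(i)}_j)^{1\le i\le n}_{1\le j\le r}$ whose sum is an integer $-d$. On a smooth complex projective curve $C$ of genus $g$ with distinct points $t_1,\dots,t_n$, a \emph{$\bnu$-parabolic connection} consists of
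\begin{itemize}
\item[(1)] a vector bundle $E$ of rank $r$ and degree $d$,
\item[(2)] complete flags $E|_{t_i}=l^{(i)}_0\supset\dots\supset l^{(i)}_r=0$, and
\item[(3)] a connection $\nabla\colon E\to E\otimes\Omega^1_C(t_1+\dots+t_n)$ whose residue at $t_i$ preserves the flag and acts on $l^{(i)}_{j-1}/l^{(i)}_j$ by $\nu^{(i)}_j$.
\end{itemize}
Let $T$ be a scheme of finite type which is \'etale over the moduli stack $\cM_{g,n}$, and let $\balpha$ be a generic system of parabolic weights. By Inaba--Iwasaki--Saito \cite{IIS} and Inaba \cite{Inaba}, the $\balpha$-stable $\bnu$-parabolic connections have a fine moduli scheme $M$, which is smooth over $T$ of relative dimension $2N$. Here
\[
N=r^2(g-1)+nr(r-1)/2+1.
\]
The isomonodromic deformation has the geometric Painlev\'e property on $M$, and in this sense $M$ is its full phase space.

Following ideas of Krichever \cite{Krich} and Hurtubise \cite{Hurt}, Komyo \cite{Ko1} studied the Hamiltonian structure on all of $M$. He described a 2-form $\omega$ whose kernel is the isomonodromic distribution. On the members of an affine open covering he constructed vector fields $v_{\hat\mu_k}$ and functions $H_k$ such that $\omega(v_{\hat\mu_k},\cdot)=dH_k$ along the fibers over $T$ \cite[Theorem 4.15]{Ko1}. The fields $v_{\hat\mu_k}$ serve as substitutes for the time derivatives of a coordinate system. The existence of algebraic Darboux coordinates is assumed rather than proved \cite[Remark 4.16 and Corollary 4.17]{Ko1}.

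Our aim is to construct such coordinates near every point of $M$, with no condition on $\bnu$. We show that $M$ is covered by finitely many Zariski open subsets of the form $B\times\Af^N$ on which
\begin{equation}\label{eq:darboux}
\omega=\sum_{i=1}^N dp_i\wedge dq_i-\sum_{k=1}^{3g-3+n}dH_k\wedge d\tau_k
\end{equation}
(Theorem \ref{thm:main}). Here $\tau$ and $(q,\tau)$ are systems of \'etale coordinates on an open subset of $T$ and on $B$, the $p_i$ are the coordinates of $\Af^N$, and $H_k\in\cO(B)[p]$ has degree at most two. The isomonodromic deformation is therefore given by Hamilton's equations in every chart. Resonant exponents and reducible connections are included. For $g=0$ we can take the charts to be $\Af^{2N}\times T$, so that the Hamiltonians are polynomials in $q$ and $p$ (Theorem \ref{thm:genus0}). This is impossible for $g\ge1$ (Remark \ref{rem:irrational}). If $N>0$, no nonempty fiber of $M\to T$ has global Darboux coordinates, even holomorphic ones (Proposition \ref{prop:noglobal}). As in \cite{Ko1}, we treat neither the case $n=0$ nor irregular singularities.

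Darboux coordinates on a dense open subset are known in many cases, mostly from apparent singularities. See Iwasaki \cite{Iwa} and Komyo--Loray--Saito--Szab\'o \cite{KLSS} for rank two, Dubrovin--Mazzocco \cite{DM} for genus zero, and Dimakis--Dinh--Xu \cite{DDX} for related results in higher rank without poles. Over the moduli of bundles, the description by twisted cotangent bundles and quadratic Hamiltonians goes back to \cite{Krich}, Ben-Zvi--Frenkel \cite{BF}, \cite{Hurt} and Komyo \cite{Ko2}. That description does not give coordinates at a point whose underlying parabolic bundle has nonscalar endomorphisms. Atlases of the whole phase space were constructed by Shioda--Takano \cite{ST} for the sixth Painlev\'e equation and by Suzuki \cite{Suzuki} for the Garnier system in two variables. The idea of obtaining the charts from B\"acklund transformations appears, for the Painlev\'e equations, in Noumi--Takano--Yamada \cite{NTY}.

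The main step of our argument is that every stable parabolic connection can be carried, by Schlesinger transformations which are isomorphisms of the whole moduli space, to one whose underlying parabolic \emph{bundle} is stable (Theorem \ref{thm:stable}). Thus $M$ is a finite union of twisted cotangent bundles of smooth projective $T$-schemes (Proposition \ref{prop:cover}). The closest earlier result is the theorem of Esnault--Viehweg \cite{EV} that an irreducible connection can be modified at one pole so that its bundle becomes semistable. Bolibrukh \cite{Bol} treated stable pairs $(E,\nabla)$ in place of irreducible ones, and some hypothesis of this kind is needed \cite{EH}. We borrow the strategy of Bolibrukh and Gabber explained in \cite{EV}: first move the exponents far apart, and then remove the bounded instability which remains. Two further points have to be settled here. The modifications must be defined in families at resonant and reducible points, and they must lead to a stable parabolic bundle, not only to a semistable one.

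In Section \ref{sec:pre} we recall the moduli spaces and the form $\omega$, and we fix notation for filtered bundles. In Section \ref{sec:sch} we construct the Schlesinger transformations and prove the stabilization theorem. In Section \ref{sec:ham} we give an explicit local primitive of $\omega$ and deduce the Hamiltonian description.

\section{Preliminaries}\label{sec:pre}

\subsection{Moduli spaces of parabolic connections and parabolic bundles}

Let $\cC\to T$ be the universal curve. We write $D$ for the divisor of marked points on $\cC$ and on its base changes, and we put $\kappa=2g-2+n$. Points of schemes are closed points.

Put $\Sigma=\{1,\dots,n\}\times\{1,\dots,r\}$. A \emph{type of rank $k$} is a subset $I\subset\Sigma$ with exactly $k$ elements over each $i$. For $(x^{(i)}_j)\in\CC^\Sigma$ we put $x_I=\sum_{(i,j)\in I}x^{(i)}_j$. Thus $\nu_\Sigma=-d$. Our index $j$ for the exponents is that of \cite{Inaba,Ko1} increased by one.

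A \emph{parabolic bundle} is a vector bundle with complete flags at the marked points. A subbundle $F$ has the type
\[
I(F)=\{(i,j)\mid F|_{t_i}\cap l^{(i)}_{j-1}\ne F|_{t_i}\cap l^{(i)}_j\}.
\]
Given rational weights $0<\alpha^{(i)}_1<\dots<\alpha^{(i)}_r<1$, its parabolic slope is $(\deg F+\alpha_{I(F)})/\rank F$. A parabolic bundle is \emph{$\balpha$-stable} if all subbundles $0\ne F\ne E$ have smaller parabolic slope than $E$. A parabolic connection is \emph{$\balpha$-stable} if this holds for the $\nabla$-invariant ones. We call $\balpha$ \emph{generic} for the degree $d$ if its entries are distinct and
\begin{equation}\label{eq:generic}
\alpha_I-\frac kr(d+\alpha_\Sigma)\notin\ZZ\qquad\text{for every type $I$ of rank $k$ with $0<k<r$.}
\end{equation}
We fix a generic $\balpha$. In moduli functors, families which differ by a line bundle from the base are identified.

\begin{Thm}[{\cite[Theorem 2.1]{Inaba}}]
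The $\balpha$-stable $\bnu$-parabolic connections on the fibers of $\cC\to T$ have a fine moduli scheme $M$. It is smooth and quasi-projective over $T$, and its nonempty fibers have dimension $2N$.
\end{Thm}

For a family of parabolic bundles on a family of curves $\pi\colon X\to S$, let $\cF^0$ be the sheaf of endomorphisms preserving the flags. Let $\cF^1\subset\mathcal{E}nd(E)\otimes\Omega^1_{X/S}(D)$ be the sheaf of sections whose residues send $l^{(i)}_{j-1}$ into $l^{(i)}_j$. The trace identifies $\cF^1$ with $(\cF^0)^\vee\otimes\Omega^1_{X/S}$. A parabolic bundle is \emph{simple} if $H^0(\cF^0)=\CC$. Stable parabolic bundles are simple.

\begin{Thm}[\cite{MS,MY,Yoko}]\label{thm:P}
For any degree and any generic weights, the stable parabolic bundles on the fibers of $\cC\to T$ have a fine moduli scheme $P$, which is smooth and projective over $T$. The Kodaira--Spencer map $\Theta_{P/T}\to R^1\pi_*\cF^0$ is an isomorphism of bundles of rank $N$.
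\end{Thm}

Here projectivity uses that \eqref{eq:generic} excludes strictly semistable objects. The universal family exists because scalars act with weight one on the line $l^{(1)}_0/l^{(1)}_1$, and smoothness follows from $H^2(\cF^0)=0$.

\subsection{Description of the 2-form}\label{ss:omega}

Let $S$ be a smooth $T$-scheme, and take a family of parabolic connections with constant exponents on $\pi\colon X=\cC\times_TS\to S$. Working locally on $S$, we write $X=X_0\cup X_1$ with $X_0,X_1$ affine open and $X_0\cap D=\emptyset$. Put $X_{01}=X_0\cap X_1$.

For a relative 1-form on $X_{01}$, let $\oint$ be the fiberwise sum of its residues at the points outside $X_0$. This is the trace map $H^1(X,\Omega^1_{X/S})\to H^0(\cO_S)$, and it is unchanged when the covering is shrunk. We extend $\oint$ to a map from $k$-forms on $X_{01}$ to $(k-1)$-forms on $S$ by means of
\[
\Omega^k_X/\pi^*\Omega^k_S\cong\pi^*\Omega^{k-1}_S\otimes\Omega^1_{X/S},
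\]
with the relative factor written last. Analytically, $\oint$ is $(2\pi\sqrt{-1})^{-1}$ times integration over circles in the fibers. Hence it commutes with the exterior derivative.

A class in the first hypercohomology of $[\nabla,\cdot]\colon\cF^0\to\cF^1$ is represented by $u\in\cF^0(X_{01})$ and $v_\sigma\in\cF^1(X_\sigma)$, $\sigma=0,1$, with $v_1-v_0=[\nabla,u]$. For this covering, the pairing of \cite{Inaba} and \cite[Section 2.3]{Ko1} is
\begin{equation}\label{eq:pairing}
\langle(u,v_0,v_1),(u',v'_0,v'_1)\rangle=\oint\Tr(v_0u'-uv'_1).
\end{equation}
A vector field $\xi$ on $S$ gives a first order deformation of the family. Trivialize the deformation of the pointed curve and of the parabolic bundle over $X_0$ and over $X_1$. The two trivializations differ by a differential operator $\tilde u$ on $X_{01}$, whose symbol is a relative vector field $\mu$. In the trivialization over $X_\sigma$ the connection varies by some $v_\sigma$. Following \cite[Sections 3.2 and 4.4]{Ko1}, we put
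\[
\eta(\xi)=[(\tilde u-\nabla_\mu,v_0,v_1)],\qquad \omega_S(\xi,\xi')=\langle\eta(\xi),\eta(\xi')\rangle.
\]
We write $\omega=\omega_M$. The opposite sign convention for the trace map would change the signs of $\omega$, $p_i$ and $H_k$ throughout.

\begin{Prop}[{\cite[Proposition 4.10]{Ko1}}]\label{prop:kernel}
The form $\omega$ is nondegenerate on the fibers of $M\to T$, and its kernel is the distribution defined by the isomonodromic deformation.
\end{Prop}

Put $E^{(i)}_j=\ker(E\to E|_{t_i}/l^{(i)}_j)$.

\begin{Def}
An \emph{extension} of $\nabla$ over $X_\sigma$ is a connection $\DD_\sigma\colon E\to E\otimes\Omega^1_X(\log D)$ on $X_\sigma$ which induces the relative connection $\nabla$ and preserves all the subsheaves $E^{(i)}_j$. We denote its curvature by $R_\sigma$.
\end{Def}

After shrinking, we can choose on $X_\sigma$ a frame $s_\sigma$ and a function $z_\sigma$ as follows. The function $z_\sigma$ is pulled back from an open subset of $\cC$, and $dz_\sigma$ generates $\Omega^1_{X/S}$. Moreover $z_1$ vanishes on $D$, and each $l^{(i)}_j$ is spanned by members of $s_1$. Write $\nabla s_\sigma=s_\sigma A_\sigma\,dz_\sigma$. Reading $dz_\sigma$ as an absolute differential, we get an extension, which we call \emph{standard}. Let $\xi^\sigma$ be the lift of $\xi$ to $X_\sigma$ which kills $z_\sigma$. Then
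\[
\mu(\xi)=\xi^0-\xi^1
\]
represents the Kodaira--Spencer class of the pointed curve in the direction $\xi$.

\begin{Lem}\label{lem:formula}
For any extensions $\DD_0$ and $\DD_1$ we have
\[
\omega_S=\frac12\oint\Tr\big((\DD_1-\DD_0)\wedge(R_0+R_1)\big).
\]
\end{Lem}

\begin{proof}
The difference $\DD_0-\DD_1$ is a section of $\mathcal{E}nd(E)\otimes\pi^*\Omega^1_S$. Let $u$ be its value on $\xi$. Let $v_\sigma$ be the relative 1-form obtained by contracting $R_\sigma$ with a lift of $\xi$; it is independent of the lift.

Suppose first that the extensions are standard, and use the trivializations given by $(z_\sigma,s_\sigma)$. Then $\tilde u=(\DD_0)_{\xi^0}-(\DD_1)_{\xi^1}$, so $\tilde u-\nabla_{\mu(\xi)}=u$. Also $R_\sigma=dA_\sigma\wedge dz_\sigma$, so $v_\sigma=\xi^\sigma(A_\sigma)dz_\sigma$ is the variation of the connection. Thus $(u,v_0,v_1)$ represents $\eta(\xi)$. An arbitrary extension differs from a standard one by a section $w_\sigma$ of $\cF^0\otimes\pi^*\Omega^1_S$. This changes $u$ by $w_0(\xi)-w_1(\xi)$ and $v_\sigma$ by $-[\nabla,w_\sigma(\xi)]$, which is a coboundary. So $(u,v_0,v_1)$ represents $\eta(\xi)$ in all cases.

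Put $\bar v=(v_0+v_1)/2$, and use primes for a second vector field. Then
\[
\Tr(v_0u'-uv'_1)=\Tr(u'\bar v-u\bar v')-\tfrac12\,d_{X/S}\Tr(uu').
\]
The last term has no residues, so the lemma follows from \eqref{eq:pairing}.
\end{proof}

\subsection{Filtered bundles}

Fix a pointed curve $(C,D)$ and local coordinates $z$ at the marked points. A \emph{filtered bundle} is a vector bundle $V$ on $C\setminus D$ together with a real valuation $\val$ on the completion $\hat V_i=V\otimes\CC((z))$ at each $t_i$. We require that $\hat V_i$ has an \emph{orthogonal} frame $(e_j)$, that is, a frame with
\[
\val\Big(\sum f_je_j\Big)=\min_j(\ord f_j+\val e_j).
\]
The sections with $\val\ge0$ extend $V$ to $C$, and the values in $[0,1)$ define a weighted flag at $t_i$, which may be partial. So this is the usual notion of a bundle with parabolic structure and real weights; see \cite{MS,Simpson}. Morphisms are maps which do not decrease valuations. The degree is
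\[
\deg V=\sum_{x\in C\setminus D}\ord_xf+\sum_i\val_{t_i}f,
\]
where $f$ is a nonzero rational section of $\det V$. It equals the parabolic degree. Put
\[
\gr_iV=\bigoplus_{0\le b<1}\{f\in\hat V_i\mid\val f\ge b\}/\{f\in\hat V_i\mid\val f>b\}.
\]
The \emph{leading term} $\bar f\in\gr_iV$ of $f\ne0$ is the class of $z^{-\lfloor\val f\rfloor}f$. A frame is orthogonal if and only if its leading terms form a basis.

We use the following standard facts. Subbundles and quotients are filtered bundles. On the resulting short exact sequences, $\deg$ is additive and $\gr_i$ is exact. For a generically bijective morphism $V\to V'$ we have $\deg V\le\deg V'$, with equality only for an isomorphism. Harder--Narasimhan filtrations exist, and a morphism vanishes if every slope of its source exceeds every slope of its target.

For subbundles $F,F'\subset V$, let $F\vee F'$ be the saturation of their sum.

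\begin{Lem}\label{lem:modular}
We have $\deg F+\deg F'\le\deg(F\cap F')+\deg(F\vee F')$. If equality holds, then
\[
\gr_i(F\vee F')=\gr_iF+\gr_iF',\qquad\gr_i(F\cap F')=\gr_iF\cap\gr_iF'.
\]
If in addition $F\cap F'=0$, then $F\vee F'=F\oplus F'$ as filtered bundles.
\end{Lem}

\begin{proof}
The morphism $(F\oplus F')/(F\cap F')\to F\vee F'$ is generically bijective, which gives the inequality. In the case of equality it is an isomorphism. This gives the first formula and the last assertion, and the second formula follows by counting dimensions.
\end{proof}

\section{Schlesinger transformations}\label{sec:sch}

In this section we let the parabolic weights vary in $\RR^\Sigma$. In Section \ref{ss:cone} we define a cone of weights in which the stability of a connection does not change. In Section \ref{ss:trans} we realize the motion in this cone by isomorphisms of moduli spaces. In Section \ref{ss:stab} we find, for each stable connection, a point of the cone at which the underlying bundle is stable.

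\subsection{The cone of weights}\label{ss:cone}

We call a type $I$ \emph{integral} if its rank $k$ satisfies $0<k<r$ and $\nu_I\in\ZZ$. Consider the following affine functions of $\ba\in\RR^\Sigma$:
\begin{align*}
\chi^{(i)}_{jk}(\ba)&=(a^{(i)}_k-\nu^{(i)}_k)-(a^{(i)}_j-\nu^{(i)}_j)&&(j\ne k,\ \nu^{(i)}_j-\nu^{(i)}_k\in\ZZ),\\
\psi_I(\ba)&=(a_I-\nu_I)-\frac kr(a_\Sigma-\nu_\Sigma)&&(\text{$I$ integral of rank $k$}).
\end{align*}
They are real valued. None of them vanishes at $\balpha$, by $0<|\alpha^{(i)}_j-\alpha^{(i)}_k|<1$ and \eqref{eq:generic}.

\begin{Def}
Let $K\subset\RR^\Sigma$ be the set of points at which each $\chi^{(i)}_{jk}$ and each $\psi_I$ has the same sign as at $\balpha$.
\end{Def}

All these functions vanish at $\operatorname{Re}\bnu$. Hence $K$ is a nonempty open convex cone with vertex $\operatorname{Re}\bnu$, and \emph{it contains cubes of arbitrarily large size}. The numbers $\ba-\operatorname{Re}\bnu$ play the role of the weights of the filtered local system in Simpson's correspondence \cite{Simpson}.

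Take a $\bnu$-parabolic connection. At a marked point we omit the index $i$, and we put $\hat E=E\otimes\CC[[z]]$ and $\delta=\nabla_{z\partial/\partial z}$. The next lemma is a version of Levelt's normal form.

\begin{Lem}\label{lem:normal}
There is a frame $e_1,\dots,e_r$ of $\hat E$ such that $l_j$ is spanned by $e_{j+1},\dots,e_r$ and
\[
\delta e_j=\nu_je_j+\sum_kc_{kj}z^{\nu_j-\nu_k}e_k\qquad(c_{kj}\in\CC).
\]
The sum runs over the $k\ne j$ with $\nu_j-\nu_k\in\ZZ_{\ge0}$ and $\chi_{jk}(\balpha)>0$.
\end{Lem}

\begin{proof}
Let $L_j\subset\hat E$ be the preimage of $l_j$. It is preserved by $\delta$. The eigenvalues of $\delta$ on $z^m\hat E/z^{m+1}\hat E$ are the $\nu_k+m$. So $\delta-\nu_j$ is bijective on $z^m\hat E$ for large $m$. It follows that the generalized $\nu_j$-eigenspace of each $L_k$ maps isomorphically onto that of $L_k/z^m\hat E$. Hence we can choose a generalized $\nu_j$-eigenvector $e_j\in L_{j-1}$ which generates $L_{j-1}/L_j$. These vectors form a frame adapted to the flag.

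By counting dimensions, the vectors $z^{\nu_j-\nu_k}e_k$ with $\nu_j-\nu_k\in\ZZ_{\ge0}$ form a basis of the generalized $\nu_j$-eigenspace of $\hat E$. The vector $(\delta-\nu_j)e_j$ lies in this space and in $L_j$. So it involves only terms with $\nu_j-\nu_k>0$, or with $\nu_j=\nu_k$ and $k>j$. In both cases $\chi_{jk}(\balpha)=\nu_j-\nu_k+\alpha_k-\alpha_j>0$.
\end{proof}

Fix such a frame at each marked point. For $\ba\in\RR^\Sigma$, let $E_\ba$ be the filtered bundle $E|_{C\setminus D}$ for which these frames are orthogonal and $\val e^{(i)}_j=a^{(i)}_j$. Its degree is $d+a_\Sigma$, and $E_\balpha$ is the original parabolic bundle with its weights. By Lemma \ref{lem:normal},
\begin{equation}\label{eq:diagonal}
\val\big(\delta(z^me_j)-(\nu_j+m)z^me_j\big)>\val(z^me_j)\qquad(\ba\in K,\ m\in\ZZ).
\end{equation}
In particular $\delta$ does not decrease valuations when $\ba\in K$.

For a subbundle $F\subset E$ of rank $k$, let $\deg_\ba F$ be its degree as a subbundle of $E_\ba$, and put
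\[
\Delta_F(\ba)=\deg_\ba F-\frac kr(d+a_\Sigma).
\]
Write a local generator of $\det F$ at $t_i$ as $\sum_Jf^{(i)}_Je_J$. Here $J$ runs over the $k$-element subsets of $\{1,\dots,r\}$ and $e_J=\bigwedge_{j\in J}e_j$. With $a^{(i)}_J=\sum_{j\in J}a^{(i)}_j$, we have
\begin{equation}\label{eq:plucker}
\deg_\ba F=\deg F+\sum_i\min_J\big(\ord f^{(i)}_J+a^{(i)}_J\big).
\end{equation}
Consequently
\begin{equation}\label{eq:lipschitz}
|\Delta_F(\ba)-\Delta_F(\ba')|\le\|\ba-\ba'\|_1\qquad\text{for all $F$.}
\end{equation}
Moreover, for fixed $\ba$ the numbers $\Delta_F(\ba)$ are bounded above and lie in finitely many cosets of $\ZZ$.

The second case of the next lemma is a form of Weil's obstruction to the existence of connections on decomposable bundles.

\begin{Lem}\label{lem:degree}
Let $\ba\in K$, and let $0\ne F\ne E$ be a subbundle. Assume one of the following:
\begin{itemize}
\item[(1)] $F$ is $\nabla$-invariant;
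\item[(2)] $F$ is a direct summand of the filtered bundle $E_\ba$, and each $\gr_iF$ is spanned by some of the vectors $\bar e^{(i)}_j$.
\end{itemize}
Then $\Delta_F(\ba)=\psi_I(\ba)$ for an integral type $I$. In particular $\Delta_F(\ba)\ne0$.
\end{Lem}

\begin{proof}
Define a connection $\nabla'$ on $F|_{C\setminus D}$ as the restriction of $\nabla$ in case (1), and as $\Pi\circ\nabla$ in case (2), where $\Pi$ is the projection onto $F$. Let $\delta'$ be the corresponding operator at $t_i$. We claim that
\begin{equation}\label{eq:close}
\val(\delta f-\delta'f)>\val f\qquad(0\ne f\in\hat F_i).
\end{equation}
This is clear in case (1). In case (2), \eqref{eq:diagonal} and the assumption on $\gr_iF$ give an $f'\in\hat F_i$ with $\val(\delta f-f')>\val f$. Since $\delta f-\delta'f=(1-\Pi)(\delta f-f')$, the claim follows. By taking exterior products of orthogonal frames, we see that \eqref{eq:close} also holds for $0\ne f\in\det\hat F_i$.

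Take a nonzero rational section $f$ of $\det F$, and write $\nabla'f=f\otimes\zeta$. At $t_i$ we have $\delta'f=\lambda_if$. By \eqref{eq:diagonal} and \eqref{eq:close}, $\lambda_i\in\CC[[z]]$. Let $z^{m_i}e_{J_i}$ be a monomial of lowest valuation occurring in $f$. Comparing its coefficients in $\delta f$ and $\delta'f$, we get $\lambda_i(0)=m_i+\nu^{(i)}_{J_i}$. Let $I$ be the type formed by the $J_i$. The residue theorem for $\zeta$ gives
\[
\sum_{x\notin D}\ord_xf+\sum_im_i+\nu_I=0.
\]
So $I$ is integral, and $\deg_\ba F=\sum_{x\notin D}\ord_xf+\sum_im_i+a_I=a_I-\nu_I$.
\end{proof}

\begin{Cor}\label{cor:sign}
Let $\ba\in K$. If the connection is $\balpha$-stable, then $\Delta_F(\ba)<0$ for every invariant subbundle $0\ne F\ne E$. If the filtered bundle $E_\ba$ is semistable, then the connection is $\balpha$-stable.
\end{Cor}

\begin{proof}
For such an $F$, the continuous function $\Delta_F$ has no zero on the connected set $K$. So it has the same nonzero sign at $\ba$ and at $\balpha$.
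\end{proof}

\subsection{Construction of the transformations}\label{ss:trans}

We use two classical operations on families of parabolic connections with constant exponents; compare \cite[Section 3]{Inaba}. Both leave the connection on the complement of $D$ unchanged.
\begin{itemize}
\item[(T1)] Replace the chain $E=E^{(i)}_0\supset E^{(i)}_1\supset\dots\supset E^{(i)}_r$ by the chain $E^{(i)}_1\supset\dots\supset E^{(i)}_r\supset E^{(i)}_1(-t_i)$. The new bundle is $E^{(i)}_1$, and the new exponents at $t_i$ are $\nu_2,\dots,\nu_r,\nu_1+1$.
\item[(T2)] Suppose that $\nu^{(i)}_j\ne\nu^{(i)}_{j+1}$. Then the residue splits $l^{(i)}_{j-1}/l^{(i)}_{j+1}$ into two eigenlines, one of which is $l^{(i)}_j/l^{(i)}_{j+1}$. Replace this line by the other one. The two exponents are interchanged.
\end{itemize}
These are isomorphisms of moduli functors, where no stability is imposed. The inverse of (T1) shifts the chain back, and (T2) is an involution.

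\begin{Lem}\label{lem:invariance}
The operations {\rm(T1)} and {\rm(T2)} do not change $\omega_S$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:formula}, it is enough to find $\DD_0,\DD_1$ which are extensions for both the old and the new family. For (T1) any extensions will do. For (T2), choose $s_1$ so that two of its members give the two eigenlines. Then both flags are spanned by members of $s_1$, and the standard extensions will do.
\end{proof}

The \emph{walls} of $\RR^\Sigma$ are the hyperplanes on which some $a^{(i)}_j$, or some $a^{(i)}_j-a^{(i)}_k$ with $j\ne k$, takes a given integer value. We call $\ba$ \emph{regular} if it lies on no wall. In this case $E_\ba$ is a parabolic bundle with complete flags. Its local frames are $z^{-\lfloor a_j\rfloor}e_j$, and its weights $\balpha(\ba)$ are the fractional parts of the $a^{(i)}_j$, arranged in increasing order. If moreover $\ba\in K$, then by \eqref{eq:diagonal} $\nabla$ is a parabolic connection on $E_\ba$. Its exponents $\bnu(\ba)$ are the numbers $\nu^{(i)}_j-\lfloor a^{(i)}_j\rfloor$, arranged in the same order.

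\begin{Prop}\label{prop:sch}
For each regular $\ba\in K$ there is an isomorphism $\Sch_\ba$ from the moduli functor of $\bnu$-parabolic connections to that of $\bnu(\ba)$-parabolic connections. It preserves the forms $\omega_S$, and on points it is given by $(E,\nabla)\mapsto(E_\ba,\nabla)$.
\end{Prop}

\begin{proof}
Join $\balpha$ to $\ba$ by a path in $K$ which crosses finitely many walls, one at a time. Between two crossings only the weights change. At a wall $a_j=m$ the parabolic connection changes by (T1) or its inverse.

At a wall $a_j-a_k=m$ the vectors $e_j$ and $z^me_k$ have the same valuation, so two consecutive weights pass each other. By \eqref{eq:diagonal} at the crossing point, these vectors give eigenlines in the corresponding two-dimensional subquotient of the flag. The difference of their eigenvalues is $\nu_j-\nu_k-m$. If it were zero, then $\chi_{jk}$ would vanish at the crossing point, which is impossible in $K$. So the parabolic connection changes by (T2).

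The resulting sequence of operations depends only on the path. We let $\Sch_\ba$ be its composite and apply Lemma \ref{lem:invariance}.
\end{proof}

\subsection{Stability of the underlying parabolic bundles}\label{ss:stab}

We now fix an $\balpha$-stable connection and vary only the weights at $t_1$. Let $\epsilon_1,\dots,\epsilon_r\in\RR^\Sigma$ be the corresponding unit vectors. Let $x_1,\dots,x_r$ be the coordinates of $\gr_1E_\ba$ in the basis $\bar e_1,\dots,\bar e_r$.

\begin{Lem}\label{lem:direction}
Let $\ba\in\RR^\Sigma$ and $s\ge0$. Let $F$ be a subbundle, and put $W=\gr_1F\subset\gr_1E_\ba$.
\begin{itemize}
\item[(1)] Let $\bb=\sum b_j\epsilon_j$ with $\sum b_j=0$. If $(x_j)_{j\in J}$ restricts to a basis of $W^\vee$, then $\Delta_F(\ba+s\bb)\le\Delta_F(\ba)+s\,b_J$.
\item[(2)] For $j\ne k$ we have
\[
\Delta_F\big(\ba+s(\epsilon_k-\epsilon_j)\big)\le\Delta_F(\ba)+s\big([\bar e_k\in W]-[x_j|_W\ne0]\big),
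\]
where a bracket is $1$ if the statement in it holds and $0$ otherwise.
\end{itemize}
\end{Lem}

\begin{proof}
Take the exterior product of an orthogonal frame of $\hat F_1$. It shows that the minimum for $i=1$ in \eqref{eq:plucker} is attained at $J$ whenever the $J$-th Pl\"ucker coordinate of $W$ is nonzero. This proves (1). If $\bar e_k\notin W$, then the $x_l$ with $l\ne k$ span $W^\vee$. So we can choose $J$ in (1) such that $j\in J$ if $x_j|_W\ne0$, and $k\notin J$ if $\bar e_k\notin W$. This proves (2).
\end{proof}

Put $h(\ba)=\max_F\Delta_F(\ba)$, where $F=0$ and $F=E$ are allowed. The function $h$ is continuous and nonnegative, and $h(\ba)=0$ means that $E_\ba$ is semistable. Let $\cL(\ba)$ be the set of subbundles at which the maximum is attained. By Lemma \ref{lem:modular}, it is closed under $\cap$ and $\vee$, and equality holds in that lemma for any two of its members. By \eqref{eq:lipschitz} and the discreteness of the values $\Delta_F(\ba)$, there are a constant $c>0$ and a neighborhood of $\ba$ on which
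\begin{equation}\label{eq:gap}
\Delta_F<h(\ba)-c\qquad\text{for all $F\notin\cL(\ba)$.}
\end{equation}

\begin{Prop}\label{prop:semistable}
Suppose that $K$ contains the cube $\|\ba-\ba^0\|_\infty\le r^2\kappa$. Then this cube contains a point $\ba$ which agrees with $\ba^0$ at $t_2,\dots,t_n$ and for which $E_\ba$ is semistable.
\end{Prop}

\begin{proof}
First we bound $h(\ba^0)$. Let $0\ne F\ne E$ be a step of the Harder--Narasimhan filtration of $E_{\ba^0}$. Since $\Delta_F(\ba^0)>0$, Corollary \ref{cor:sign} shows that $F$ is not invariant. So $\nabla$ induces a nonzero linear map $F\to(E/F)\otimes\Omega^1_C(D)$. By \eqref{eq:diagonal} it is a morphism of filtered bundles, where $\val(dz/z)=0$ and $\Omega^1_C(D)$ has degree $\kappa$. Hence consecutive slopes of $E_{\ba^0}$ differ by at most $\kappa$, and $h(\ba^0)\le r^2\kappa$.

Let $Z$ be the set of $\ba$ which agree with $\ba^0$ at $t_2,\dots,t_n$ and satisfy
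\[
h(\ba)+\|\ba-\ba^0\|_\infty\le h(\ba^0).
\]
It is a nonempty compact subset of the cube. Let $\ba$ minimize $h$ on $Z$, and suppose that $h(\ba)>0$. The smallest and the largest member of $\cL(\ba)$ satisfy $0\ne F_-\subset F_+\ne E$. Choose $k$ with $\bar e_k\notin\gr_1F_+$. A nonzero vector of $\gr_1F_-$ is not a multiple of $\bar e_k$, so some $x_j$ with $j\ne k$ is nonzero on it. Every $F\in\cL(\ba)$ then has $\bar e_k\notin\gr_1F$ and $x_j|_{\gr_1F}\ne0$. By Lemma \ref{lem:direction} (2) and \eqref{eq:gap},
\[
h\big(\ba+s(\epsilon_k-\epsilon_j)\big)\le h(\ba)-s
\]
for small $s>0$. This point lies in $Z$, contrary to the choice of $\ba$.
\end{proof}

\begin{Thm}\label{thm:stable}
For every $\balpha$-stable $\bnu$-parabolic connection, the set of $\ba\in K$ such that the filtered bundle $E_\ba$ is stable is open and nonempty.
\end{Thm}

\begin{proof}
Openness follows from \eqref{eq:gap}. For nonemptiness we may assume $r\ge2$. Let $K'$ be the set of $\ba\in K$ such that $E_\ba$ is semistable and, for each $i\ge2$, the numbers $a^{(i)}_1,\dots,a^{(i)}_r$ are distinct modulo $\ZZ$. Since $K$ contains arbitrarily large cubes, Proposition \ref{prop:semistable} shows that $K'\ne\emptyset$.

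First we attach a directed graph on $\{1,\dots,r\}$ to each $\ba\in K'$. By Lemma \ref{lem:modular}, there is a smallest $F_k\in\cL(\ba)$ with $\bar e_k\in\gr_1F_k$. For $j\ne k$ we draw an arrow $k\to j$ if $x_j$ is nonzero on $\gr_1F_k$. Thus, for an arrow $k\to j$ and $F\in\cL(\ba)$,
\begin{equation}\label{eq:arrow}
\bar e_k\in\gr_1F\quad\Longrightarrow\quad x_j|_{\gr_1F}\ne0.
\end{equation}
By Lemma \ref{lem:direction} (2) and \eqref{eq:gap}, it follows that
\begin{equation}\label{eq:move}
\ba+s(\epsilon_k-\epsilon_j)\in K'\qquad\text{for every arrow $k\to j$ and small $s>0$.}
\end{equation}

Second, we show that the underlying undirected graph is connected. Suppose that $\{1,\dots,r\}=J\sqcup J'$ is a nontrivial partition with no arrows between its parts. Put $F=\bigvee_{k\in J}F_k$ and $F'=\bigvee_{k\in J'}F_k$. By Lemma \ref{lem:modular}, $\gr_1F$ is spanned by the $\bar e_k$ with $k\in J$, and $\gr_1F'$ by those with $k\in J'$. The same lemma then gives $E_\ba=F\oplus F'$. For $i\ge2$ the space $\gr_iF$ is also spanned by basis vectors, because the weights at $t_i$ are distinct modulo $\ZZ$. Lemma \ref{lem:degree} (2) gives $\Delta_F(\ba)\ne0$, contrary to $F\in\cL(\ba)$.

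Third, choose $\ba\in K'$ with the smallest number of pairs $j\ne j'$ such that $a^{(1)}_j-a^{(1)}_{j'}\in\ZZ$. We claim that there is no such pair. Otherwise take an arrow with $j$ as an endpoint, and move as in \eqref{eq:move}. This changes $a^{(1)}_j-a^{(1)}_{j'}$, and for small $s$ it creates no new pair. The number of pairs drops, which is a contradiction.

Finally, for this $\ba$, put $\bb=\sum_{k\to j}(\epsilon_k-\epsilon_j)$. Let $F\in\cL(\ba)$ with $0\ne F\ne E$. As the weights at $t_1$ are distinct modulo $\ZZ$, the space $\gr_1F$ is spanned by the $\bar e_j$ for $j$ in a nonempty proper subset $J$. By \eqref{eq:arrow} no arrow leaves $J$. By connectedness some arrow enters $J$. Hence $b_J<0$, and Lemma \ref{lem:direction} (1) gives $\Delta_F(\ba+s\bb)<0$ for $s>0$. Together with \eqref{eq:gap}, this shows that $E_{\ba+s\bb}$ is stable for small $s>0$.
\end{proof}

\section{Hamiltonian description}\label{sec:ham}

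In Section \ref{ss:liouville} we construct Darboux coordinates and Hamiltonians over a family of simple parabolic bundles. The twisted cotangent structure used there is known \cite{BF,Ko2}. We give a direct computation because we need a Zariski local primitive of $\omega$ which includes the time directions. In Section \ref{ss:main} we transport these coordinates to every point of $M$. Section \ref{ss:zero} treats genus zero, and Section \ref{ss:global} shows that global coordinates do not exist.

\subsection{Construction of Liouville forms}\label{ss:liouville}

Let $B$ be a smooth $T$-scheme with a family of simple parabolic bundles of degree $d'$. Assume that the Kodaira--Spencer map $\Theta_{B/T}\to R^1\pi_*\cF^0$ is an isomorphism. By Serre duality, $\pi_*\cF^1\cong\Omega^1_{B/T}$. Fix exponents $\bnu'$ with $\nu'_\Sigma=-d'$.

Locally on $\cC\times_TB$, the $\bnu'$-parabolic connections on this family form a torsor under $\cF^1$. By simplicity, $\pi_*\cF^1$ and $R^1\pi_*\cF^1$ are locally free and commute with base change, and the trace identifies $R^1\pi_*\cF^1$ with $\cO_B$. The trace of the class of the torsor is the obstruction to a logarithmic connection on $\det E$ with residues $\sum_j\nu'^{(i)}_j$. It vanishes because $d'+\nu'_\Sigma=0$. So the $\bnu'$-parabolic connections on the family are represented by a torsor
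\[
\rho\colon U\longrightarrow B
\]
under $\Omega^1_{B/T}$. The scheme $U$ carries the 2-form $\omega_U$ of Section \ref{ss:omega}.

\begin{Def}
A \emph{Liouville form} over an open subset $B'\subset B$ is a section $\theta$ of $\rho^*\Omega^1_B\subset\Omega^1_U$ over $\rho^{-1}(B')$ such that $d\theta=\omega_U$.
\end{Def}

The difference of two Liouville forms is closed and vanishes on vectors tangent to the fibers of $\rho$. So it is the pull-back of a closed 1-form on $B'$.

\begin{Prop}\label{prop:liouville}
Liouville forms exist Zariski locally on $B$. Every Liouville form $\theta$ has the following properties.
\begin{itemize}
\item[(1)] Its image in $\rho^*\Omega^1_{B/T}$ defines an isomorphism of torsors from $U$ to the relative cotangent bundle, over the domain of $\theta$.
\item[(2)] For a tangent vector $\xi$ of $B$, the function $\theta(\xi)$ is a polynomial of degree at most two on the fiber of $\rho$. Its quadratic part is
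\[
\Phi\longmapsto-\frac12\oint\langle\mu(\xi),\Tr\Phi^2\rangle\qquad(\Phi\in H^0(\cF^1)).
\]
\end{itemize}
\end{Prop}

\begin{proof}
It suffices to construct, near a point $b\in B$, one Liouville form with these properties.

First, after shrinking $B$, the bundle $E$ has a complete flag of subbundles which induces the parabolic flag at every marked point. Indeed, suppose $r\ge2$, and let $E'\subset E$ be the subsheaf of sections with values in $l^{(i)}_{r-1}$ at each $t_i$. For large $m$, the restriction of $E'(mD)$ to the curve over $b$ is globally generated and has no $H^1$. As $r\ge2$, a general section of it vanishes nowhere as a section of $E(mD)$. It extends over a neighborhood of $b$ with the same property. This gives a line subbundle inducing the lines $l^{(i)}_{r-1}$, and we continue with the quotient.

Choose the frames $s_0,s_1$ of Section \ref{ss:omega} on open subsets of $\cC\times_TB$, both adapted to this flag of subbundles. Then $s_1=s_0G$ with $G$ triangular. Pull these data back to $\cC\times_TU$, and define matrices of absolute 1-forms by
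\[
\phi=G^{-1}dG,\qquad\beta_0=G^{-1}A_0G\,dz_0,\qquad\beta_1=A_1\,dz_1,\qquad\beta=\beta_0+\phi.
\]
In the frame $s_1$, the standard extensions are $\DD_0=d+\beta$ and $\DD_1=d+\beta_1$. We put
\begin{equation}\label{eq:theta}
\theta=\frac12\oint\Tr\big(\phi\wedge(\beta_0+\beta_1)+\beta_0\wedge\beta_1\big).
\end{equation}
The forms $\phi$, $dz_0$ and $dz_1$ come from $\cC\times_TB$. Hence $\theta$ is a section of $\rho^*\Omega^1_B$.

Second, we show that $d\theta=\omega_U$. This is the Chern--Simons transgression computation; we omit the signs $\wedge$. We have $R_1=d\beta_1$ and $R_0=d\beta+\beta^2=d\beta_0+\beta_0\phi+\phi\beta_0$. Since $dz_\sigma\wedge dz_\sigma=0$, we also have $\beta_\sigma^2=0$ and $\beta_\sigma R_\sigma=0$. With $d\phi=-\phi^2$, we obtain
\begin{align*}
\Tr\big((\beta_1-\beta)(R_0+R_1)\big)&=-d\Tr(\beta_1\beta)+\Tr(\beta_1\beta^2)-\Tr(\phi R_0),\\
\Tr\big((\beta_1-\beta)^3\big)&=3\Tr(\beta_1\beta^2)-3\Tr(\beta_0\phi^2)-\Tr(\phi^3),\\
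d\Tr(\beta_0\phi)&=\Tr(\phi R_0)-\Tr(\beta_0\phi^2).
\end{align*}
Therefore
\[
\Tr\big((\beta_1-\beta)(R_0+R_1)\big)=-d\Tr(\beta_1\beta+\beta_0\phi)+\tfrac13\Tr\big((\beta_1-\beta)^3\big)+\tfrac13\Tr(\phi^3).
\]
As $\phi$ is triangular, $\Tr(\phi^3)=\sum_j\phi_{jj}^3=0$. The entries of $\beta_1-\beta$ lie in $\pi^*\Omega^1_U$, so $\oint$ kills the second term on the right. Now Lemma \ref{lem:formula} gives $\omega_U=d\theta$.

Third, replace $\nabla$ by $\nabla+\Phi$. In the frame $s_1$, write the relative form $\Phi$ as $\Phi_0\,dz_0=\Phi_1\,dz_1$. Then $\beta_\sigma$ increases by $\Phi_\sigma\,dz_\sigma$. If $\xi\in\Theta_{B/T}$, the lifts $\xi^0$ and $\xi^1$ coincide, because $z_0$ and $z_1$ come from $\cC$. So by \eqref{eq:theta}, $\theta(\xi)$ increases by $\oint\Tr(G^{-1}\xi^1(G)\,\Phi)$. This is the Serre pairing of $\Phi$ with the Kodaira--Spencer class of $\xi$, which proves (1). For an arbitrary $\xi$ we have $\mu(\xi)=-\xi^1(z_0)\,\partial/\partial z_0$. Contracting the integrand of \eqref{eq:theta} with $\xi^1$, we find that the quadratic part of $\theta(\xi)$ is
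\[
\frac12\oint\xi^1(z_0)\Tr(\Phi_0\Phi_1)\,dz_1=-\frac12\oint\langle\mu(\xi),\Tr\Phi^2\rangle.
\]
This proves (2).
\end{proof}

By \emph{\'etale coordinates} on a smooth scheme we mean regular functions whose differentials form a frame of the cotangent bundle. The following is immediate from the proposition.

\begin{Cor}\label{cor:chart}
Let $\theta$ be a Liouville form over $B$. Let $(q,\tau)$ be \'etale coordinates on $B$, where $\tau$ is pulled back from \'etale coordinates on an open subset of $T$. Define $p_i,H_k\in\cO(U)$ by
\[
\theta=\sum_ip_i\,dq_i-\sum_kH_k\,d\tau_k.
\]
Then $(\rho,p)\colon U\to B\times\Af^N$ is an isomorphism, and $\omega_U$ is given by \eqref{eq:darboux}. If $\nabla_0$ denotes the section $p=0$, then
\begin{equation}\label{eq:H}
H_k=\frac12\oint\big\langle\mu(\partial/\partial\tau_k),\Tr\big((\nabla-\nabla_0)^2\big)\big\rangle+(\text{terms of degree at most one in $p$}).
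\end{equation}
\end{Cor}

\subsection{Hamiltonian description of isomonodromic deformations}\label{ss:main}

Call $\ba\in K$ \emph{admissible} if it is rational and regular and the weights $\balpha(\ba)$ are generic for the degree $d(\ba)=d+\sum\lfloor a^{(i)}_j\rfloor$. This excludes only a locally finite union of hyperplanes from the rational points, so the admissible points are dense in $K$. For an admissible $\ba$, let $P_\ba$ be the moduli scheme of Theorem \ref{thm:P} for $\balpha(\ba)$ and $d(\ba)$. Let $M_\ba\subset M$ be the Zariski open set of points $x$ such that the parabolic bundle underlying $\Sch_\ba(x)$ is $\balpha(\ba)$-stable.

\begin{Prop}\label{prop:cover}
Finitely many of the open sets $M_\ba$ cover $M$. The transformation $\Sch_\ba$ identifies $(M_\ba,\omega)$ with the torsor $(U,\omega_U)$ of Section \ref{ss:liouville} for $B=P_\ba$ and $\bnu'=\bnu(\ba)$.
\end{Prop}

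\begin{proof}
By Theorem \ref{thm:stable} and Proposition \ref{prop:sch}, each point of $M$ lies in some $M_\ba$. Finitely many suffice because $M$ is noetherian. The scheme $U$ represents the functor of $\bnu(\ba)$-parabolic connections with stable underlying parabolic bundle. By Corollary \ref{cor:sign}, $\Sch_\ba^{-1}$ sends every such connection to an $\balpha$-stable one. Hence $\Sch_\ba$ is an isomorphism from $M_\ba$ onto all of $U$. It preserves the 2-forms by Proposition \ref{prop:sch}.
\end{proof}

\begin{Thm}\label{thm:main}
Let $\bnu$ be arbitrary. Let $x$ be any point of $M$, and let $\tau=(\tau_1,\dots,\tau_{3g-3+n})$ be \'etale coordinates near its image in $T$. Then $x$ has a Zariski open neighborhood which is isomorphic over $T$ to $B\times\Af^N$, where $B$ is a smooth affine $T$-scheme with \'etale coordinates $(q_1,\dots,q_N,\tau)$, such that the following hold. Let $p_1,\dots,p_N$ be the coordinates of $\Af^N$.
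\begin{itemize}
\item[(1)] There are $H_k\in\cO(B)[p_1,\dots,p_N]$ of degree at most two such that
\[
\omega=\sum_idp_i\wedge dq_i-\sum_kdH_k\wedge d\tau_k.
\]
\item[(2)] The isomonodromic deformation is given by
\[
\frac{\partial q_i}{\partial\tau_k}=\frac{\partial H_k}{\partial p_i},\qquad\frac{\partial p_i}{\partial\tau_k}=-\frac{\partial H_k}{\partial q_i}.
\]
\item[(3)] For all $k$ and $l$,
\[
\frac{\partial H_l}{\partial\tau_k}-\frac{\partial H_k}{\partial\tau_l}+\sum_i\left(\frac{\partial H_k}{\partial p_i}\frac{\partial H_l}{\partial q_i}-\frac{\partial H_k}{\partial q_i}\frac{\partial H_l}{\partial p_i}\right)=0.
\]
\end{itemize}
Finitely many such charts cover $M$.
\end{Thm}

\begin{proof}
Choose $\ba$ with $x\in M_\ba$. Since $P_\ba\to T$ is smooth, $\tau$ extends to \'etale coordinates $(q,\tau)$ on an affine open neighborhood $B\subset P_\ba$ of the image of $x$. After shrinking $B$, Proposition \ref{prop:liouville} gives a Liouville form over it. Proposition \ref{prop:cover} and Corollary \ref{cor:chart} now give the chart and (1).

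By Proposition \ref{prop:kernel}, the isomonodromic lift
\[
V_k=\frac{\partial}{\partial\tau_k}+\sum_i\left(Q_i\frac{\partial}{\partial q_i}+P_i\frac{\partial}{\partial p_i}\right)
\]
of the $k$-th time direction satisfies $\omega(V_k,\cdot)=0$. The coefficients of $dp_i$ and $dq_i$ in this equation give $Q_i=\partial H_k/\partial p_i$ and $P_i=-\partial H_k/\partial q_i$, which is (2). The coefficient of $d\tau_l$ gives $V_k(H_l)=\partial H_k/\partial\tau_l$, which is (3). The last assertion holds because $M$ is noetherian.
\end{proof}

\begin{Rem}
By (1), we have $\omega(\partial/\partial\tau_k,\cdot)=dH_k$ along the fibers over $T$. This is the identity of \cite[Theorem 4.15]{Ko1}, with commuting coordinate fields in place of the $v_{\hat\mu_k}$. The leading term in \eqref{eq:H} has the same shape as the Hamiltonian in \cite[Definition 4.13]{Ko1}. The difference is that our reference connection $\nabla_0$ is chosen after a Schlesinger transformation and has no additional poles.
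\end{Rem}

\subsection{Polynomial Hamiltonians in genus zero}\label{ss:zero}

For $g=0$ we regard $\cM_{0,n}$ as a complement of hyperplanes in $\Af^{n-3}$, with coordinates $\tau$.

\begin{Thm}\label{thm:genus0}
Let $g=0$, and let $\bnu$ be arbitrary. Then $M$ is covered by finitely many Zariski open subsets which are isomorphic over $T$ to $\Af^{2N}\times T$. In the coordinates $(q,p)$ of $\Af^{2N}$, the assertions {\rm(1)--(3)} of Theorem \ref{thm:main} hold with $H_k\in\cO(T)[q,p]$.
\end{Thm}

\begin{proof}
By base change we may assume $T=\cM_{0,n}$ and $\cC=\mathbb P^1\times T$. Let $x\in M$.

First we make the bundle trivial. Apply Proposition \ref{prop:semistable} to a point $\ba^0$ whose entries at $t_3,\dots,t_n$ are integers and whose entries at $t_2$ are nonzero and distinct modulo $\ZZ$. We get $\ba\in K$ with $E_\ba$ semistable. Adding a constant to all $a^{(1)}_j$ changes neither $K$ nor the $\Delta_F$, so we may assume that $E_\ba$ has slope $1$. Its weights lie in $[0,1)$ at $t_1$ and in $(0,1)$ at $t_2$, and they are zero elsewhere. A line subbundle of degree $\ge1$ would have parabolic degree $>1$. A quotient line bundle of degree $\le-1$ would have parabolic degree $<1$. Hence the underlying vector bundle is trivial. Choose a constant basis adapted to the flags at both $t_1$ and $t_2$. Each basis vector spans a direct summand of $E_\ba$, so its two weights add up to $1$. Thus the weights at $t_1$ are also nonzero and distinct, and the two flags are complete and opposite.

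Define $\ba'$ by adding $j\varepsilon$ to $a^{(i)}_j$ for all $i\ge3$ and all $j$. For small $\varepsilon>0$, the point $\ba'$ is regular, lies in $K$, and satisfies
\begin{equation}\label{eq:eps}
|\psi_I(\ba')|>\|\ba'-\ba\|_1\qquad\text{for all integral types $I$.}
\end{equation}
For any $\bnu$-parabolic connection, $E_\ba$ is obtained from $E_{\ba'}$ by forgetting the flags and weights at $t_3,\dots,t_n$. Let $\mathcal Y$ be the open substack of parabolic bundles with trivial underlying bundle and opposite flags at $t_1$ and $t_2$. The bundle of $\Sch_{\ba'}(x)$ lies in $\mathcal Y$. Conversely, if the bundle of $\Sch_{\ba'}(y)$ lies in $\mathcal Y$, then the filtered bundle $E_\ba$ of $y$ is a sum of filtered line bundles of degree $1$. So $y$ is $\balpha$-stable by Corollary \ref{cor:sign}.

Second we find an affine space in $\mathcal Y$. We have $\mathcal Y=[\mathrm{Fl}^{n-2}/\TT]\times T$, where $\mathrm{Fl}$ is the variety of complete flags in $\CC^r$ and $\TT$ is the diagonal torus. The translates of the big cell by permutation matrices cover $\mathrm{Fl}$. So the flags of $\Sch_{\ba'}(x)$ give a point $y_0$ of a $\TT$-invariant open subset $Y\cong\Af^{(n-2)r(r-1)/2}$ of $\mathrm{Fl}^{n-2}$. On each coordinate of $Y$ the torus acts by a character $\lambda_j/\lambda_k$. For each coordinate which is nonzero at $y_0$, join the corresponding $j$ and $k$ by an edge.

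This graph on $\{1,\dots,r\}$ is connected. Otherwise there is a nontrivial partition $J\sqcup J'$ such that scaling the coordinates in $J$ fixes all the flags. Then $F=\cO^{\oplus J}$ is a direct summand of $E_{\ba'}$, and $\Delta_F(\ba)=0$. Since $\ba'$ is regular, Lemma \ref{lem:degree} (2) applies at $\ba'$. With \eqref{eq:eps} it gives $|\Delta_F(\ba')|>\|\ba'-\ba\|_1$, contrary to \eqref{eq:lipschitz}.

Choose a spanning tree. The characters of its $r-1$ coordinates form a basis of the character group of $\TT/\mathbb G_m$. Hence the open subset of $Y$ where these coordinates are nonzero is the product of $\TT/\mathbb G_m$ and the affine space on which they equal $1$. This affine space has dimension $(n-2)r(r-1)/2-(r-1)=N$. So $B=\Af^N\times T$ represents an open subfunctor of the moduli functor of parabolic bundles, and its members are simple. Let $U\to B$ be the torsor of Section \ref{ss:liouville} for $\bnu(\ba')$. By the first step, $\Sch_{\ba'}$ identifies a Zariski open neighborhood of $x$ in $M$ with $U$.

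Third we construct a Liouville form over all of $B$. Take Liouville forms $\theta_\lambda$ over an open covering $\{B_\lambda\}$. Since $B$ is affine, there are 1-forms $\gamma_\lambda$ on $B_\lambda$ such that the $\theta_\lambda-\rho^*\gamma_\lambda$ glue to a form $\theta'$. The $d\gamma_\lambda$ glue to a closed 2-form $\Xi$ on $B$, and $\omega_U=d\theta'+\rho^*\Xi$. The class of $\Xi$ in $H^2(B,\CC)$ vanishes on a dense Zariski open subset. By the Gysin sequence it is a linear combination of classes of divisors, and these vanish because $\Pic B=0$. By the algebraic de Rham theorem for the affine variety $B$, we have $\Xi=d\gamma$ for a regular 1-form $\gamma$. Then $\theta'+\rho^*\gamma$ is a Liouville form over $B$. We apply Corollary \ref{cor:chart} with the linear coordinates $q$ of $\Af^N$, and we conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{Rem}\label{rem:irrational}
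For $g\ge1$, no nonempty open subset of a fiber $M_t$ is an affine space. Indeed, tensoring with holomorphic connections of rank one shows that the determinant maps each component of $M_t$ onto $\Pic^d(\cC_t)$, whereas every morphism from an affine space to $\Pic^d(\cC_t)$ is constant.
\end{Rem}

\subsection{Nonexistence of global Darboux coordinates}\label{ss:global}

\begin{Prop}\label{prop:noglobal}
Suppose that $N>0$, and let $M_t$ be a nonempty fiber of $M\to T$. Then there are no holomorphic functions $q_1,\dots,q_N,p_1,\dots,p_N$ on $M_t$ with $\omega|_{M_t}=\sum dp_i\wedge dq_i$.
\end{Prop}

\begin{proof}
Suppose that such functions exist. Then $\omega|_{M_t}$ is exact, and $(q,p)$ is a local biholomorphism. Choose $\ba$ such that $M_\ba$ meets $M_t$, and let $\rho\colon U\to P$ be the fiber of $M_\ba\to P_\ba$ over $t$. We work in the analytic topology.

The differences of the restrictions $\theta_\lambda$ of local Liouville forms define a class $\gamma\in H^1(P,\Omega^1_{\mathrm{cl}})$, where $\Omega^1_{\mathrm{cl}}$ is the sheaf of closed holomorphic 1-forms. Consider the connecting map $H^1(P,\Omega^1_{\mathrm{cl}})\to H^2(P,\CC)$ of the sequence $0\to\CC\to\cO_P\to\Omega^1_{\mathrm{cl}}\to0$. The image of $\gamma$ pulls back to $\pm[\omega|_U]=0$. As $\rho$ is a homotopy equivalence, this image vanishes. As $P$ is smooth and projective, $H^1(P,\CC)\to H^1(P,\cO_P)$ is surjective, so the connecting map is injective. Hence $\gamma=0$.

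We can therefore correct the $\theta_\lambda$ by closed forms from $P$ so that they glue. By Proposition \ref{prop:liouville} (1), $U$ is then biholomorphic to $T^*P$. The zero section is a compact submanifold of $M_t$ of dimension $N>0$. The functions $q_i$ and $p_i$ are locally constant on it, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} D. Ben-Zvi and E. Frenkel, \emph{Geometric realization of the Segal--Sugawara construction}, arXiv:math/0301206.

\bibitem{Bol} A. A. Bolibrukh, \emph{The Riemann--Hilbert problem on a compact Riemann surface}, Proc. Steklov Inst. Math. \textbf{238} (2002).

\bibitem{DDX} P. Dimakis, D. Dinh and S. Xu, \emph{Lagrangian correspondences for moduli spaces of Higgs bundles and holomorphic connections}, arXiv:2604.14127.

\bibitem{DM} B. Dubrovin and M. Mazzocco, \emph{Canonical structure and symmetries of the Schlesinger equations}, Comm. Math. Phys. \textbf{271} (2007), 289--373.

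\bibitem{EH} H. Esnault and C. Hertling, \emph{Semistable bundles on curves and reducible representations of the fundamental group}, arXiv:math/0101194.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Semistable bundles on curves and irreducible representations of the fundamental group}, arXiv:math/9808001.

\bibitem{Hurt} J. Hurtubise, \emph{On the geometry of isomonodromic deformations}, J. Geom. Phys. \textbf{58} (2008), 1394--1406.

\bibitem{Inaba} M. Inaba, \emph{Moduli of parabolic connections on a curve and Riemann--Hilbert correspondence}, J. Algebraic Geom. \textbf{22} (2013), 407--480.

\bibitem{IIS} M. Inaba, K. Iwasaki and M.-H. Saito, \emph{Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, Part I}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 987--1089.

\bibitem{Iwa} K. Iwasaki, \emph{Moduli and deformation for Fuchsian projective connections on a Riemann surface}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{38} (1991), 431--531.

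\bibitem{Ko1} A. Komyo, \emph{Hamiltonian structures of isomonodromic deformations on moduli spaces of parabolic connections}, arXiv:1611.03601.

\bibitem{Ko2} A. Komyo, \emph{The moduli spaces of parabolic connections with a quadratic differential and isomonodromic deformations}, SIGMA \textbf{14} (2018), Paper 111.

\bibitem{KLSS} A. Komyo, F. Loray, M.-H. Saito and Sz. Szab\'o, \emph{Canonical coordinates for moduli spaces of rank two irregular connections on curves}, arXiv:2309.05012.

\bibitem{Krich} I. Krichever, \emph{Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations}, Mosc. Math. J. \textbf{2} (2002), 717--752.

\bibitem{MY} M. Maruyama and K. Yokogawa, \emph{Moduli of parabolic stable sheaves}, Math. Ann. \textbf{293} (1992), 77--99.

\bibitem{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

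\bibitem{NTY} M. Noumi, K. Takano and Y. Yamada, \emph{B\"acklund transformations and the manifolds of Painlev\'e systems}, Funkcial. Ekvac. \textbf{45} (2002), 237--258.

\bibitem{ST} T. Shioda and K. Takano, \emph{On some Hamiltonian structures of Painlev\'e systems, I}, Funkcial. Ekvac. \textbf{40} (1997), 271--291.

\bibitem{Simpson} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem{Suzuki} M. Suzuki, \emph{Spaces of initial conditions of the two dimensional Garnier system and its degenerate ones}, J. Math. Soc. Japan \textbf{58} (2006).

\bibitem{Yoko} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. \textbf{33} (1993), 451--504.

\end{thebibliography}

\end{document}
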